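\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Growth of Hilbert functions via depth]
{Growth of Hilbert functions via \\ the depth of the local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D40, 13A30; Secondary 13H10, 13H15}

\begin{abstract}
In a Cohen-Macaulay local ring of embedding dimension $v$, the
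Hilbert function of every $\m$-primary ideal agrees with that of a
Cohen-Macaulay graded ring up to a factor depending only on $v$. No
hypothesis on the associated graded ring is needed. In any local ring
of positive depth, Hilbert functions are non-decreasing up to such a
factor, and the best factor is $v^{\Theta(v)}$. In each positive
dimension, we also show that Cohen-Macaulayness forces the Hilbert
function of the maximal ideal to be non-decreasing exactly when the
codimension is at most two.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(R,\m)$ be a Noetherian local ring with infinite
residue field, of dimension $d>0$ and embedding dimension $v$, and let
$I$ be an $\m$-primary ideal. The {\it Hilbert function} and the
{\it Hilbert series} of $I$ are
\[
H_I(n)=\lambda(I^n/I^{n+1}), \qquad P_I(z)=\sum_{n\geq 0}H_I(n)z^n,
\]
where $\lambda$ denotes length. They are invariants of the
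{\it associated graded ring} $\gr_I(R)=\bigoplus_{n\geq 0}I^n/I^{n+1}$.
We write $H_R$ and $P_R$ when $I=\m$.

If $\gr_I(R)$ is Cohen-Macaulay and $J$ is a minimal reduction of $I$,
then
\begin{equation}\label{eq:CM}
P_I(z)=\frac{P_{I/J}(z)}{(1-z)^d}.
\end{equation}
Thus $H_I$ is non-decreasing, and for $I=\m$ the possible functions
are classified by the theorems of F.S. Macaulay \cite{Mac} and
R. Stanley \cite{St}. However, $\gr_I(R)$ may have depth zero when $R$
is Cohen-Macaulay. For this reason much work has gone into numerical
criteria for $\gr_I(R)$ to have large depth, such as those of
S. Huckaba and T. Marley \cite{HM} in terms of the Hilbert coefficient
$e_1$. A. Corso, C. Polini and M.E. Rossi obtained \eqref{eq:CM} for
integrally closed or normal ideals with an extremal value of $e_2$
\cite[3.6, 3.12]{CPR}. They also recorded an example of Wang in which
\eqref{eq:CM} fails for the maximal ideal of a two dimensional
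Cohen-Macaulay ring of multiplicity six \cite[3.10]{CPR}.

Behind these criteria lies a basic problem: what does the
Cohen-Macaulayness of $R$ itself say about the Hilbert function? We
refer to \cite{ERV,Ro} for accounts of it. The test case has been
monotonicity. J. Herzog and R. Waldi found a one dimensional
Cohen-Macaulay ring with $H_R(2)<H_R(1)$ \cite{HW}, and J.D. Sally
conjectured that in dimension one $H_R$ cannot decrease if $v$ is
small \cite{Sa}. J. Elias proved this for equicharacteristic rings
with $v=3$ \cite{E}. Counterexamples were given by F. Orecchia for
$v\geq 5$ \cite{O} and by S.K. Gupta and L.G. Roberts for $v=4$
\cite{GR}. A. Oneto, F. Strazzanti and G. Tamone constructed one
dimensional Gorenstein rings with $H_R(n)-H_R(n+1)$ arbitrarily large
\cite{OST}. In arbitrary positive dimension, T.J. Puthenpurakal proved
monotonicity for complete intersections of codimension two
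\cite[3.5]{P}. To our knowledge, it was not known whether the ratio
$H_R(n)/H_R(n+1)$ is bounded, even for Cohen-Macaulay rings with $d=1$
and $v=4$.

We prove that \eqref{eq:CM} holds in {\it every} Cohen-Macaulay local
ring, coefficient by coefficient, up to a factor that depends only on
$v$. More generally, let $1\leq t\leq\depth R$ and $n\geq 0$. Our main
result, Theorem~\ref{main}, states that
\[
H_I(n)\ \leq\ \binom{n+t-1}{t-1}\,
\lambda\bigl(R/((x_1,\dots,x_t)+I^{n+1})\bigr)\ \leq\
(3v)^{6v}\,H_I(n)
\]
for general elements $x_1,\dots,x_t$ of $I$. The first inequality is
classical. In the second, the constant does not involve $I$, $n$, the
multiplicity or the characteristic. For $I=\m$ we obtain a smaller
constant, which is polynomial in $v$ when $v-t$ is fixed.

The theorem solves both problems above up to a bounded factor. By
Corollary~\ref{macaulay}, Cohen-Macaulay local rings have, up to such
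a factor, the same Hilbert functions as Cohen-Macaulay standard graded
algebras. By Corollary~\ref{growth}, every local ring of positive
depth satisfies
\[
H_R(n)\leq (3v)^{2v}\,H_R(m) \qquad\text{for all } n\leq m.
\]
The mechanism is as follows. A large drop of the Hilbert function
produces ideals of small colength whose product, by a determinant
argument, lies in a high power of $I$. An inequality of C. Lech shows
that such a product still has small colength.

In Section~4 we determine when a constant is needed and how large it
must be. Theorem~\ref{codim2} shows that $H_R$ is non-decreasing
whenever $\depth R>0$ and $v-\depth R\leq 2$. This contains the two
positive results of Elias and Puthenpurakal quoted above.
Example~\ref{codim3} shows that monotonicity fails for Cohen-Macaulay
rings in every dimension and every codimension $v-d\geq 3$. Finally,
in Theorem~\ref{lower} we construct one dimensional Cohen-Macaulay
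rings whose Hilbert function is divided by $v^{(1/2-o(1))v}$ in a
single step, together with analogues in each dimension. Hence the
constants $(3v)^{2v}$ and $(3v)^{6v}$ are optimal up to a constant
factor in the exponent.

\section{Preliminaries}

\noindent Residue fields are assumed to be infinite. Depth, embedding
dimension and Hilbert functions do not change on passing to
$R[X]_{\m R[X]}$ or to the completion. Thus Corollary~\ref{growth} and
Theorem~\ref{codim2} hold for any residue field. By Cohen's theorem, a
complete local ring of embedding dimension at most $v$ is a quotient
of a regular local ring of dimension $v$. We use \cite{HS} for
standard facts on reductions and multiplicities.

Let $M=M_0\supseteq M_1\supseteq\cdots$ be a filtration of a module by
submodules of finite colength, and set
$P_M(z)=\sum_n\lambda(M_n/M_{n+1})z^n$. Suppose that
$xM_n\subseteq M_{n+1}$ for all $n$, and give $M/xM$ the quotient
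filtration. The map $M/M_n\to M/M_{n+1}$ given by $x$ has cokernel
$M/(xM+M_{n+1})$. Counting lengths, as in B. Singh's formula
\cite{Si}, we get
\begin{equation}\label{eq:singh}
P_M(z)\leq \frac{P_{M/xM}(z)}{1-z},
\end{equation}
with equality if $M_{n+1}:_Mx=M_n$ for all $n$. Inequalities between
series are always meant coefficientwise.

Fix generators $a_1,\dots,a_r$ of $I$. A property holds for
{\it general} elements $x_i=\sum_ju_{ij}a_j$ if it holds whenever the
residue classes of the $u_{ij}$ lie in a suitable dense open subset of
affine space. If $\depth R>0$, a general element $x$ of $I$ is a non
zero divisor and $I/(x)$ is generated by $r-1$ elements. We recall why
general choices minimize lengths.

\begin{Lemma}\label{general}
Let $(A,\m,k)$ be an Artinian local ring and let $M$ be a finitely
generated $A[U_1,\dots,U_N]$-module. The function
$u\mapsto\lambda(M/(U-u)M)$ on $A^N$ attains its minimum at general
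$u$.
\end{Lemma}
\begin{proof}
Localize at $(\m,U-u)$. The length is at least the multiplicity
$e(U-u;M)$. By additivity, this multiplicity is the sum of the ranks
of the $k[U]$-modules $\m^iM/\m^{i+1}M$, so it does not depend on $u$.
For general $u$ all these modules are free after localization. Then
$U-u$ has no higher Koszul homology on $M$, and the length equals the
multiplicity.
\end{proof}

For $t\geq 1$ we set
\[
L_{I,t}(n)=\min\bigl\{\lambda\bigl(R/((x_1,\dots,x_t)+I^{n+1})\bigr)
\ :\ x_1,\dots,x_t\in I\bigr\}.
\]
This function of $n$ is non-decreasing and is unchanged by completion.
By Lemma~\ref{general}, for each $n$ the minimum is attained by
general elements.

Next we need weak forms of Macaulay's growth theorem \cite{Mac} and of
M. Green's restriction theorem \cite{G}. We include a proof because
our coefficient ring is not a field. The counting in it is the one
familiar from Shearer's lemma.

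\begin{Lemma}\label{green}
Let $A$ be an Artinian local ring and let $G$ be a graded quotient of
$A[X_1,\dots,X_r]$.
\begin{itemize}
\item[$(a)$] If $m\geq n\geq 0$, then
$\lambda(G_m)\leq\left(\frac{m+1}{n+1}\right)^{r-1}\lambda(G_n)$.
\item[$(b)$] If $r\geq 2$ and $n\geq 0$, then a general linear form
$\ell$ satisfies
\[
\lambda((G/\ell G)_n)\Big/\binom{n+r-2}{r-2}\ \leq\
\lambda(G_n)\Big/\binom{n+r-1}{r-1}.
\]
\end{itemize}
\end{Lemma}
\begin{proof}
Let $n\geq 1$. Choose linear forms $\ell_1,\dots,\ell_{n+r-1}$, any
$r$ of which are independent over the residue field. Let
$b_1,b_2,\dots$ be the products indexed by the $n$-element subsets of
$\{1,\dots,n+r-1\}$. Over the residue field, each $b_j$ is the only
product that does not vanish at the point of $\mathbb P^{r-1}$ defined
by the complementary $r-1$ forms. So these $\binom{n+r-1}{n}$ products
are independent, and by Nakayama's lemma they generate the $A$-module
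$G_n$.

Let $\delta_j$ be the length of
$(Ab_1+\dots+Ab_j)/(Ab_1+\dots+Ab_{j-1})$, computed in $G_n$. Then
$\sum_j\delta_j=\lambda(G_n)$. Any subfamily of the $b_j$ generates a
module whose length is at least the sum of the corresponding
$\delta_j$. Apply this to the products that involve $\ell_i$, and sum
over $i$. We obtain $\sum_i\lambda(\ell_iG_{n-1})\geq n\lambda(G_n)$,
so for some $i$
\[
\lambda(G_{n-1})\geq\lambda(\ell_iG_{n-1})\geq
\frac{n}{n+r-1}\,\lambda(G_n).
\]
Therefore $\lambda(G_n)/\binom{n+r-1}{r-1}$ is non-increasing, which
implies $(a)$. Moreover $(b)$ holds for $\ell_i$, and hence for
general $\ell$ by Lemma~\ref{general}. For $n=0$, part $(b)$ is
trivial.
\end{proof}

We use two theorems about an ideal $\fa$ primary to the maximal ideal
of a $v$-dimensional regular local ring $Q$. Let $\fc$ be a minimal
reduction of $\fa$; it is generated by a regular sequence of length
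$v$. Lech's inequality \cite{L} says that
\[
\lambda(Q/\fc)=e_0(\fa)\leq v!\,\lambda(Q/\fa).
\]
The Brian\c con-Skoda theorem, in the form proved by J. Lipman and
A. Sathaye \cite{LS}, gives
\[
\fa^{m+v}\subseteq\fc^{m+1}\qquad\text{for all } m\geq 0.
\]
The first of these has the following consequence.

\begin{Lemma}\label{lech}
Let $A$ be a Noetherian local ring of embedding dimension at most $v$,
where $v\geq 1$, and let $\fa$ be an ideal of finite colength. For all
$r\geq 1$,
\[
\lambda(A/\fa^r)\leq (r+v-1)^v\,\lambda(A/\fa).
\]
\end{Lemma}
\begin{proof}
We may assume that $\fa$ is proper and that $A$ is a quotient of a
regular local ring $Q$ of dimension $v$. Let $\fc$ be a minimal
reduction of the preimage of $\fa$. Then
\[
\lambda(A/\fa^r)\leq\lambda(Q/\fc^r)=\binom{r+v-1}{v}\lambda(Q/\fc)
\leq\binom{r+v-1}{v}\,v!\,\lambda(A/\fa).\qedhere
\]
\end{proof}

\section{Results on the growth of the Hilbert function}

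\noindent By \eqref{eq:singh} one always has $H_I(n)\leq L_{I,1}(n)$,
and equality holds when $\gr_I(R)$ has positive depth. The central
step is a reverse inequality that requires positive depth only of $R$.

\begin{Proposition}\label{key}
Let $(R,\m)$ be a Noetherian local ring of positive depth and let $I$
be an $\m$-primary ideal. Assume that each of $\m$ and $I$ can be
generated by $r$ elements. Then
\[
L_{I,1}(n)\leq (3r)^{2r}\,H_I(n)\qquad\text{for all } n\geq 0.
\]
\end{Proposition}
\begin{proof}
Write $I=(a_1,\dots,a_r)$, and set
\[
s=n+1,\qquad K=(2r+1)s,\qquad \fa_i=I^K:a_i^{2s}.
\]
We claim that
\begin{equation}\label{eq:product}
\fa_1\fa_2\cdots\fa_r\subseteq I^s.
\end{equation}
A monomial of degree $K$ in $a_1,\dots,a_r$ is divisible by some
$a_j^{2s}$, and the cofactor has degree at least $s$. Hence, given
$y_i\in\fa_i$, we can write
\[
y_ia_i^{2s}=\sum_{j=1}^rc_{ij}a_j^{2s}\qquad\text{with } c_{ij}\in I^s.
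\]
The determinant of $\operatorname{diag}(y_1,\dots,y_r)-(c_{ij})$
annihilates the $\m$-primary ideal $(a_1^{2s},\dots,a_r^{2s})$. Since
$\depth R>0$, this determinant is zero. It is congruent to
$y_1\cdots y_r$ modulo $I^s$, and \eqref{eq:product} follows.

We now bound the colength of $\fa_i+(a_i)$. Let $A=R/I^K$. Since
$R/\fa_i\cong a_i^{2s}A$, we have
\[
R/(\fa_i+(a_i))\cong a_i^{2s}A/a_i^{2s+1}A.
\]
Multiplication by $a_i$ maps $a_i^jA/a_i^{j+1}A$ onto
$a_i^{j+1}A/a_i^{j+2}A$, so the lengths of these modules do not
increase with $j$. Summing over $s\leq j<2s$, and then applying
Lemma~\ref{green}$(a)$ to $\gr_I(R)$, we find
\[
s\,\lambda(R/(\fa_i+(a_i)))\leq\lambda(a_i^sA)
\leq\sum_{j=s}^{K-1}H_I(j)\leq K(K/s)^{r-1}H_I(n).
\]
Thus $\fa_i+(a_i)$ has colength at most $(2r+1)^rH_I(n)$.

By Lemma~\ref{general}, if $x$ is a general element of $I$ then the
same bound holds for all the ideals $\fa_i+(x)$. Their intersection
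$\fa$ has colength at most $r(2r+1)^rH_I(n)$, and
$\fa^r\subseteq I^s+(x)$ by \eqref{eq:product}. Lemma~\ref{lech} now
gives
\[
L_{I,1}(n)\leq\lambda(R/\fa^r)\leq (2r-1)^r\,r\,(2r+1)^rH_I(n)
\leq(3r)^{2r}H_I(n).\qedhere
\]
\end{proof}

The next result removes the dependence on the number of generators of
$I$. It does not involve depth.

\begin{Proposition}\label{few}
Let $(R,\m)$ be a complete local ring of embedding dimension $v\geq 1$
and let $I$ be an $\m$-primary ideal. There is an $\m$-primary ideal
$\q\subseteq I$, generated by $v$ elements, such that for every
$n\geq 0$ there exists $j\geq n$ with
\[
H_\q(j)\leq (3v)^{2v}(v^2+1)^v\,H_I(n).
\]
\end{Proposition}
\begin{proof}
Write $R$ as a quotient of a regular local ring of dimension $v$. Let
$\q=(a_1,\dots,a_v)$ be the image of a minimal reduction of the
preimage of $I$. By the Brian\c con-Skoda theorem,
$I^{m+v}\subseteq\q^{m+1}$ for all $m\geq 0$.

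Let $S=R[X_1,\dots,X_v]$. Sending $X_i$ to the class of $a_i$ in
degree one defines a surjection $S\to G=\gr_\q(R)$ and a map
$S\to\gr_I(R)$. Let $\mathcal K$ be the kernel of the latter. A form
$f$ of degree $m$ lies in $\mathcal K$ exactly when $f(a)\in I^{m+1}$.
If a form of degree $m$ is a product of $v$ forms in $\mathcal K$,
then its value at $a$ lies in $I^{m+v}\subseteq\q^{m+1}$. Therefore
\begin{equation}\label{eq:nil}
\mathcal K^vG=0.
\end{equation}

Set $s=n+1$, $D=v^2s$ and
$\mathcal A_i=(\mathcal K:X_i^s)+(X_1,\dots,X_v)^D$. The graded ring
$W=S/\mathcal K$ embeds in $\gr_I(R)$, so $\lambda(W_n)\leq H_I(n)$.
Multiplication by $X_i^s$ embeds $S/(\mathcal K:X_i^s)$ in $W$. Hence
Lemma~\ref{green}$(a)$ yields
\[
\lambda(S/\mathcal A_i)\leq\sum_{m=s}^{s+D-1}\lambda(W_m)
\leq D(v^2+1)^{v-1}H_I(n)\leq s(v^2+1)^vH_I(n).
\]
The localization of $S$ at its homogeneous maximal ideal has embedding
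dimension $2v$. By Lemma~\ref{lech},
\[
\lambda(S/\mathcal A_i^v)\leq (3v)^{2v}s(v^2+1)^vH_I(n).
\]

By \eqref{eq:nil}, the map $S\to G/G_{\geq D+vs}$ given by
multiplication by $X_i^{vs}$ vanishes on $\mathcal A_i^v$. Every
monomial of degree at least $D$ is divisible by some $X_i^{vs}$. So
the sum of the images of these $v$ maps contains $G_j$ for
$D\leq j<D+vs$, and
\[
\sum_{j=D}^{D+vs-1}H_\q(j)\leq vs\,(3v)^{2v}(v^2+1)^vH_I(n).
\]
The smallest of the $vs$ summands satisfies the required bound.
\end{proof}

We are ready for the main theorem.

\begin{Theorem}\label{main}
Let $(R,\m)$ be a Noetherian local ring of embedding dimension $v$,
let $1\leq t\leq\depth R$, and let $I$ be an $\m$-primary ideal. Then
\[
H_I(n)\ \leq\ \binom{n+t-1}{t-1}L_{I,t}(n)\ \leq\ C\,H_I(n)
\qquad\text{for all } n\geq 0,
\]
where $C=(3v)^{6v}$. If $I=\m$, one may take
$C=\binom{v-1}{t-1}(3r)^{2r}$ with $r=v-t+1$.
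\end{Theorem}
\begin{proof}
Let $J$ be generated by any $t$ elements of $I$. Applying
\eqref{eq:singh} $t$ times gives $P_I(z)\leq P_{I/J}(z)/(1-z)^t$.
Hence
\begin{equation}\label{eq:upper}
H_I(n)\leq\sum_{j=0}^n\binom{n-j+t-1}{t-1}H_{I/J}(j)
\leq\binom{n+t-1}{t-1}\lambda(R/(J+I^{n+1})),
\end{equation}
which proves the first inequality.

For the second, fix $n$ and suppose first that $I$ is generated by $v$
elements. Choose successively general elements $x_1,\dots,x_{t-1}$ of
$I$, and set $R'=R/(x_1,\dots,x_{t-1})$ and $I'=IR'$. Then
$\depth R'>0$, the ideal $I'$ is generated by $r=v-t+1$ elements, and
$L_{I,t}(n)\leq L_{I',1}(n)$. At each step the new associated graded
ring is a homomorphic image of the previous one modulo a general
linear form. By Lemma~\ref{green}$(b)$,
\[
H_{I'}(n)\Big/\binom{n+r-1}{r-1}\ \leq\ H_I(n)\Big/\binom{n+v-1}{v-1}.
\]
Since $(t-1)+(r-1)=v-1$, we also have
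\[
\binom{n+t-1}{t-1}\binom{n+r-1}{r-1}
\leq\frac{(n+1)\cdots(n+v-1)}{(t-1)!\,(r-1)!}
=\binom{v-1}{t-1}\binom{n+v-1}{v-1}.
\]
Together these give
\begin{equation}\label{eq:cut}
\binom{n+t-1}{t-1}H_{I'}(n)\leq\binom{v-1}{t-1}H_I(n).
\end{equation}
If $I=\m$, then $I'$ is the maximal ideal of $R'$, and
Proposition~\ref{key} gives $L_{I',1}(n)\leq(3r)^{2r}H_{I'}(n)$. With
\eqref{eq:cut} this proves the assertion for $\m$. For any $I$
generated by $v$ elements, Proposition~\ref{key} applies to $I'$ with
$v$ in place of $r$, and we obtain
\begin{equation}\label{eq:vgen}
\binom{n+t-1}{t-1}L_{I,t}(n)\leq 2^v(3v)^{2v}H_I(n).
\end{equation}

Now let $I$ be arbitrary. We may assume that $R$ is complete. Take
$\q$ and $j\geq n$ as in Proposition~\ref{few}. Since $\q\subseteq I$,
we have $L_{I,t}(n)\leq L_{\q,t}(j)$. Applying \eqref{eq:vgen} to $\q$
and $j$, we conclude that
\[
\binom{n+t-1}{t-1}L_{I,t}(n)\leq 2^v(3v)^{2v}H_\q(j)
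\leq(3v)^{4v}(2v^2+2)^vH_I(n).
\]
As $2v^2+2\leq(3v)^2$, the proof is complete.
\end{proof}

When $\gr_I(R)$ has depth at least $t$, the function
$H_I(n)/\binom{n+t-1}{t-1}$ is non-decreasing. Up to the constant $C$,
it suffices that $R$ have this depth.

\begin{Corollary}\label{growth}
With the notation of Theorem~\ref{main}, for all $m\geq n\geq 0$ one
has
\[
H_I(n)\Big/\binom{n+t-1}{t-1}\ \leq\ C\,H_I(m)\Big/\binom{m+t-1}{t-1}.
\]
In particular, if $\depth R>0$ and $m\geq n$, then
\[
H_I(n)\leq(3v)^{6v}H_I(m)\qquad\text{and}\qquad
H_R(n)\leq(3v)^{2v}H_R(m).
\]
\end{Corollary}
\begin{proof}
Combine Theorem~\ref{main} with $L_{I,t}(n)\leq L_{I,t}(m)$. The last
two inequalities are the case $t=1$.
\end{proof}

Next we give the general form of \eqref{eq:CM}.

\begin{Corollary}\label{macaulay}
Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d\geq 1$,
let $I$ be an $\m$-primary ideal, and let $J$ be generated by $d$
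general elements of $I$. With $C$ as in Theorem~\ref{main} for $t=d$,
\[
P_I(z)\ \leq\ \frac{P_{I/J}(z)}{(1-z)^d}\ \leq\ C\,P_I(z).
\]
In particular, there is a Cohen-Macaulay standard graded algebra $G$
over $R/\m$, with the same dimension, embedding dimension and
multiplicity as $R$, such that
$H_R(n)\leq\lambda(G_n)\leq C\,H_R(n)$ for all $n$.
\end{Corollary}
\begin{proof}
Let $e_0$ be the multiplicity of $I$. A general $J$ is a minimal
reduction of $I$ and attains the minimum $L_{I,d}(n)$ for all
$n\leq e_0$. As $\lambda(R/J)=e_0$, we have $I^{e_0}\subseteq J$. For
$n\geq e_0$ it follows that
\[
L_{I,d}(n)\geq L_{I,d}(e_0)=e_0=\lambda(R/(J+I^{n+1})).
\]
So $J$ attains the minimum for every $n$, and the inequalities follow
from \eqref{eq:upper} and Theorem~\ref{main}. For the last assertion
take $I=\m$ and $G=\gr_{\m/J}(R/J)[T_1,\dots,T_d]$.
\end{proof}

Conversely, the Hilbert function of a Cohen-Macaulay standard graded
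algebra is that of a Cohen-Macaulay local ring, namely its
localization at the irrelevant ideal. Thus the classification in
\cite{Mac,St} also classifies the Hilbert functions of Cohen-Macaulay
local rings, up to the factor $C$.

\begin{Example}
Depth cannot be replaced by dimension in these results. For $s\geq 1$
the ring
\[
R=k[\![X,Y,T_1,\dots,T_{t-1}]\!]/Y(X,Y)^s
\]
has dimension $t$, depth $t-1$, embedding dimension $t+1$ and
multiplicity one. The ratio $H_R(n)/\binom{n+t-1}{t-1}$ equals
$(s+t)/t$ at $n=s$, and it tends to $1$ as $n$ grows.
\end{Example}

\section{Results on monotonicity}

\noindent We first show that no constant is needed for monotonicity in
codimension two. For one dimensional equicharacteristic rings this is
the theorem of Elias \cite{E}, whose proof also rests on the
Hilbert-Burch theorem. For complete intersections it is
\cite[3.5]{P}.

\begin{Theorem}\label{codim2}
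Let $R$ be a Noetherian local ring of depth $t\geq 1$ and embedding
dimension at most $t+2$. Then $H_R$ is non-decreasing. It is strictly
increasing if $t\geq 2$.
\end{Theorem}
\begin{proof}
We may assume that $R=Q/\fb$, where $(Q,\n)$ is regular of dimension
$t+2$. Then $\fb\neq 0$. Let $f\in\fb$ have the least order, say
$\alpha\geq 1$. General elements $x_1,\dots,x_t$ of $\n$ form an
$R$-regular sequence, the ring $\overline Q=Q/(x)$ is regular of
dimension two, and the image of $f$ in $\overline Q$ has order
$\alpha$.

Filter $\fb$ by the ideals $\fb_n=\fb\cap\n^n$. Then
\[
P_\fb(z)=\frac{1}{(1-z)^{t+2}}-P_R(z).
\]
Since $\n^{n+1}:x_1=\n^n$, equality holds in \eqref{eq:singh} for
$\fb$ and $x_1$. Applying \eqref{eq:singh} to the remaining elements,
we obtain
\begin{equation}\label{eq:ideal}
(1-z)P_\fb(z)=P_{\fb/x_1\fb}(z)\leq
\frac{P_{\fb/(x)\fb}(z)}{(1-z)^{t-1}}.
\end{equation}

As $x_1,\dots,x_t$ is regular on $Q/\fb$, we have
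$\fb\cap(x)=(x)\fb$. So $\fb/(x)\fb$ is the ideal $\fb\overline Q$,
filtered by the ideals $\fc_n=\fb_n\overline Q$. For $n<\alpha$ we
have $\fc_n=\fc_{n+1}$. For $n\geq\alpha$ the ideal $\fc_n$ has order
exactly $n$, because it contains the image of $f\n^{n-\alpha}$. By the
Hilbert-Burch theorem, an ideal of order $n$ in a two dimensional
regular local ring is generated by at most $n+1$ elements. Since
$\n\fc_n\subseteq\fc_{n+1}$, this gives
$\lambda(\fc_n/\fc_{n+1})\leq n+1$. Hence
\[
P_{\fb/(x)\fb}(z)\leq\sum_{n\geq\alpha}(n+1)z^n
=\frac{1}{(1-z)^2}-\sum_{n<\alpha}(n+1)z^n.
\]
Substituting in \eqref{eq:ideal}, we find
\[
(1-z)P_R(z)\geq\frac{1+2z+\dots+\alpha z^{\alpha-1}}{(1-z)^{t-1}},
\]
and both assertions follow.
\end{proof}

The next example shows that Theorem~\ref{codim2} is sharp in every
dimension.

\begin{Example}\label{codim3}
Let $k$ be a field and let $d\geq 1$, $c\geq 3$ and $s\geq 1$. Set
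\[
S=k[\![X_1,\dots,X_{d+c-1}]\!]/(X_j^{s+2}\ :\ j>d+2).
\]
This ring is Cohen-Macaulay of dimension $d+2$. The elements
$g=X_1^{s+2}$ and $h=X_2^{s+2}$ form a regular sequence; put
$\q=(g,h)$. Let $u_0,\dots,u_r$ be the monomials of degree $s$ in the
$X_j$, and define
\[
R=S[y]\big/\bigl(y^2,\ y\q,\ \q^{r+1},\
u_iy-g^ih^{r-i}\ :\ 0\leq i\leq r\bigr).
\]

We check that $R$ is Cohen-Macaulay. The first three groups of
relations define the $S$-module $S/\q^{r+1}\oplus(S/\q)y$. Its
submodule $F=\q^r/\q^{r+1}\oplus(S/\q)y$ is annihilated by $y$.
Moreover $F$ is free over $S/\q$, with a basis consisting of $y$ and
the $r+1$ elements $u_iy-g^ih^{r-i}$. Hence there is an exact sequence
of $S$-modules
\[
0\longrightarrow S/\q\longrightarrow R\longrightarrow S/\q^r
\longrightarrow 0.
\]
The outer terms are Cohen-Macaulay of dimension $d$, and therefore so
is $R$.

Modulo $\m^{s+2}$, the ring $R$ agrees with
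$k[\![X,y]\!]/(y^2,y(X)^s)$. So its embedding dimension is $d+c$.
Writing $\sigma(n)=\binom{n+d+c-2}{n}$, we have
\[
H_R(s)=\sigma(s)+\sigma(s-1),\qquad H_R(s+1)=\sigma(s+1).
\]
Thus $H_R(s)/H_R(s+1)$ tends to $2$ as $s$ grows. For $d=1$, $c=3$ and
$s=3$ the Hilbert function begins $1,4,9,16,15$.
\end{Example}

\begin{Remark}
The constant in Corollary~\ref{growth} cannot be made to depend only
on the number of generators of $I$. In Example~\ref{codim3} take
$c=3$ and $s=1$. Replace $y$ by variables $y_1,\dots,y_b$ with all
products $y_iy_j$ zero, and replace the list $u_0y,\dots,u_ry$ by a
list of all the products $X_iy_j$. The same argument shows that $R$ is
Cohen-Macaulay. The ideal $I=(X_1,\dots,X_{d+2})R$ has $H_I(0)=b+1$
and $H_I(1)=d+2$.
\end{Remark}

It remains to show that the constant must grow like a power of $v^v$.
In Example~\ref{codim3} the drop is caused by an ideal of square zero.
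The proof of Proposition~\ref{key} suggests using instead an ideal
with many nonzero powers. The tool for this is the following lemma,
which is based on the classical polarization of a symmetric algebra.

\begin{Lemma}\label{polar}
Let $E$ be a commutative algebra over a field $k$ of characteristic
zero, and let $p,\rho\geq 1$. Let $\fc=(\gamma_0,\dots,\gamma_\rho)$
and $\fb$ be ideals of $E$ with $\fc^{p+1}=0$ and $\fb\fc=0$. Then
there are a ring $E'\supseteq E$ and nilpotent elements
$g_1,h_1,\dots,g_p,h_p$ of $E'$, all annihilated by $\fb$, such that
\[
\gamma_j=\sum_{i=1}^pg_i^{\,j}h_i^{\rho-j}\qquad
\text{for } 0\leq j\leq\rho.
\]
\end{Lemma}
\begin{proof}
Let $D=k[g,h]/(g,h)^{\rho+1}$ and let $V$ be its component of degree
$\rho$, so that $VD_+=0$. Set $M=D^{\otimes p}$, and denote by
$g_i,h_i$ the variables of the $i$-th factor. Let
$T=\operatorname{Sym}(V)/(V)^{p+1}$. Sending each element of $V$ to
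the sum of its $p$ copies defines a ring map $T\to M$. In
characteristic zero this map identifies $T$ with the ring of symmetric
tensors in $(k\oplus V)^{\otimes p}$.

The graded projection $D\to k\oplus V$ is linear over $k\oplus V$,
because $VD_+=0$. Take its $p$-th tensor power and then average over
the symmetric group. The result is a $T$-linear retraction
$\pi\colon M\to T$ with $\pi(M_+)\subseteq T_+$.

Regard $E$ as a $T$-algebra by sending $g^jh^{\rho-j}\in V$ to
$\gamma_j$. Let $E'$ be the quotient of $E\otimes_TM$ by the ideal
spanned by the tensors $b\otimes m$ with $b\in\fb$ and $m\in M_+$. The
retraction $1\otimes\pi\colon E\otimes_TM\to E$ sends this ideal into
$\fb\fc=0$. Hence $E\to E'$ is injective. The images of the $g_i$ and
$h_i$ have the stated properties by construction.
\end{proof}

\begin{Theorem}\label{lower}
Let $k$ be a field of characteristic zero, and fix $d\geq 1$ and
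$\varepsilon>0$. For every sufficiently large $v$ there are a
Cohen-Macaulay local $k$-algebra $R$, of dimension $d$ and embedding
dimension at most $dv$, and an integer $n$ such that
\[
H_R(n)\ \geq\ v^{(1/2-\varepsilon)v}\,H_R(n+1).
\]
\end{Theorem}
\begin{proof}
Set
\[
p=\bigl\lfloor\sqrt{v/\log v}\bigr\rfloor,\qquad a=2p^2+1,\qquad
b=v-a,\qquad m=(p+1)b.
\]
Let $B=k[Y_1,\dots,Y_b]/(Y)^m$ and $N=(Y)^bB$, so that $N^{p+1}=0$.
Fix an integer $\rho$ larger than both $dm$ and $2p\binom{2b-1}{b}$.

We construct rings $B=E_0\subseteq E_1\subseteq\dots\subseteq E_p$ and
lists $\Gamma_j$ of elements of $E_j$ such that
$N^{p+1-j}\Gamma_j=0$. Start with $\Gamma_0=\{1\}$. Given $\Gamma_j$
with $j<p$, list the products $yg$, where $y$ is a monomial of degree
$b$ in the $Y_i$ and $g\in\Gamma_j$. Pad this list with zeros to get
$\gamma_0,\dots,\gamma_\rho$. These elements lie in $NE_j$ and are
annihilated by $\fb=N^{p-j}E_j$, so Lemma~\ref{polar} applies. It
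provides $E_{j+1}$ and a list $\Gamma_{j+1}$ of $2p$ nilpotent
elements annihilated by $N^{p-j}$. Each product $yg$ is a form of
degree $\rho$ in the elements of $\Gamma_{j+1}$. At the last step we
have $N\Gamma_p=0$.

Let $\tau$ be a variable, and let $w_1,\dots,w_a\in E_p[\tau]$ be the
elements
\[
g\,\tau^{\rho^{p-j}}\qquad(0\leq j\leq p,\ g\in\Gamma_j),
\]
with $w_1=\tau^{\rho^p}$. Set $A=B[w_1,\dots,w_a]$ and
$\n=(Y,w)A$. The element $w_1$ is a non zero divisor, while the other
$w_i$ and all the $Y_i$ are nilpotent. Hence $A_\n$ is Cohen-Macaulay
of dimension one, and its embedding dimension is at most $a+b=v$. The
grading by $\tau$ shows that $A/(w)=B$. The exponents of $\tau$ were
chosen so that the expressions for the products $yg$ give
\begin{equation}\label{eq:jump}
Nw_i\subseteq(w_1,\dots,w_a)^\rho\subseteq\n^\rho
\qquad\text{for all } i.
\end{equation}

Let $H$ be the Hilbert function of $A_\n$, and let $j\leq dm$. Since
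$B$ is a quotient of $A_\n$, we have $H(j)\geq\dim_kB_j$. On the other
hand $j<\rho$. So by \eqref{eq:jump}, the space $\n^j/\n^{j+1}$ is
spanned by the monomials of degree $j$ that either involve only the
$Y_i$ or have degree less than $b$ in the $Y_i$. There are
$\binom{2b-1}{b}\leq 4^b$ monomials of degree less than $b$ in the
$Y_i$. Therefore
\[
\dim_kB_j\leq H(j)\leq\dim_kB_j+\omega,\qquad
\text{where }\omega=4^b(dm+1)^a.
\]
Now $B_j=0$ for $j\geq m$, and the largest value of $\dim_kB_j$ is
\[
\beta=\dim_kB_{m-1}=\binom{m+b-2}{b-1}\geq p^{\,b-1}.
\]
By the choice of $p$ we have $\log\beta\geq(1/2-o(1))\,v\log v$ and
$\log\omega=O(v)$. In particular $\omega\leq\beta$ for large $v$.

Let $R$ be the localization of $A^{\otimes d}$ at the maximal ideal
generated by the $d$ copies of $\n$. It is Cohen-Macaulay of dimension
$d$, its embedding dimension is at most $dv$, and
\[
H_R(n)=\sum_{j_1+\dots+j_d=n}H(j_1)\cdots H(j_d).
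\]
Take $n=d(m-1)$. Then $H_R(n)\geq\beta^d$. In each term of
$H_R(n+1)$, all the indices are at most $dm$ and at least one of them
is at least $m$. Hence
$H_R(n+1)\leq(dm+1)^d\,\omega\,(2\beta)^{d-1}$, and
\[
\log\frac{H_R(n)}{H_R(n+1)}\geq\log\beta-O(v)
\geq(1/2-o(1))\,v\log v.\qedhere
\]
\end{proof}

Let $\gamma(v)$ be the supremum of the ratios $H_R(n)/H_R(m)$ with
$n\leq m$, taken over all local rings of positive depth and embedding
dimension at most $v$. By Theorem~\ref{codim2} and
Example~\ref{codim3} we have $\gamma(3)=1$ and $\gamma(4)\geq 2$. By
Corollary~\ref{growth} and Theorem~\ref{lower},
\[
v^{(1/2-o(1))v}\leq\gamma(v)\leq(3v)^{2v}.
\]
For Cohen-Macaulay rings of a fixed codimension $c$,
Corollary~\ref{growth} bounds the same ratios by a polynomial of
degree $c$ in the dimension. Our methods leave the following points
open.

\begin{Question}
Does $\log\gamma(v)/(v\log v)$ converge, and if so to which number in
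$[1/2,2]$? For Cohen-Macaulay rings of positive dimension, are the
ratios $H_R(n)/H_R(m)$ with $n\leq m$ bounded in terms of the
codimension alone?
\end{Question}

\end{document}
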